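\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thick}{thick}
\newcommand{\dom}[1]{#1\text{-}\mathrm{domdim}\,}
\newcommand{\codom}[1]{#1\text{-}\mathrm{codomdim}\,}
\newcommand{\cdim}[1]{#1\text{-}\mathrm{codim}\,}
\newcommand{\rdim}[1]{#1\text{-}\mathrm{dim}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\La}{\Lambda}
\newcommand{\cD}{\mathcal D}
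\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\GP}{\mathcal{GP}}

\begin{document}
\title{\bf Relative Auslander-Gorenstein pairs and\\ weak $n$-precluster tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Zhang described the almost $n$-minimal Auslander-Gorenstein algebras, for $n\geq2$, as endomorphism algebras of almost $n$-precluster tilting modules. Cruz and Psaroudakis extended this to relative $(n+1)$-Auslander-Gorenstein pairs $(\La,Q)$ with $\pd Q+\id Q\leq n-1$. We establish a correspondence for all such pairs and all $n\geq1$, with no hypothesis on $\pd Q$ or $\id Q$. The modules which occur are stable under the $n$-Auslander-Reiten translation up to modules of finite projective or injective dimension. When $\pd Q+\id Q\leq n+1$, this stability is the only condition needed besides those of M\"uller's theorem, and the bound is sharp. We also describe the Gorenstein projective $\La$-modules whenever $\pd Q$ and $\id Q$ are finite.
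\end{abstract}

{\small {\bf Key words and phrases:} Relative dominant dimension, Relative Auslander-Gorenstein pair, Precluster tilting module, Silting reduction}

{\small {\bf Mathematics Subject Classification 2020:} 16E10, 16E65, 16G10}

\section{Introduction}

Let $\La$ be an Artin algebra and $Q$ be a self-orthogonal $\La$-module. We write $\dom{Q}\La\geq n+1$ if there is an exact sequence $0\to\La\to Q^0\to\cdots\to Q^n$ built from left $\add Q$-approximations. Following Cruz and Psaroudakis \cite{CP1}, $(\La,Q)$ is called a relative $(n+1)$-Auslander-Gorenstein pair if
$$\id{}_\La\La=\id\La_\La\leq n+1\leq\dom{Q}\La .$$
For $n\geq1$ such a pair can be recovered from the algebra $A=\End_\La Q$ and the module $M={}_AQ$. The problem is to say which modules $M$ occur.

The known answers depend on $l=\pd Q$ and $m=\id Q$. For $l=m=0$ one gets the $n$-precluster tilting modules of Iyama and Solberg \cite{IS}, whose theorem extends the work of Auslander and Solberg \cite{AS} and Iyama's higher Auslander correspondence \cite{I}. The case $l\leq1$, $m=0$ is that of the almost $n$-minimal Auslander-Gorenstein algebras of Adachi and Tsukamoto \cite{AT}. Li and Zhang settled it for $n\geq2$ in \cite[Theorem 4.11]{LZ}, and their key condition is $\tau_nM\in\add M$. The most general result we know is \cite[Theorem A]{CP2}, which covers algebras over a field under the hypothesis $l+m\leq n-1$. There the key condition is that $\tau_{n-m}M$ has a finite $M$-resolution, together with its dual. Versions of these correspondences in relative homological algebra were given by Ma and Sauter \cite{MS}.

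However, $l$ and $m$ can take any values between $0$ and $n+1$, and they can be infinite. Moreover, the key condition of \cite{CP2} fails for \emph{every} pair with finite $l,m$ outside the range $l+m\leq n-1$ for which it makes sense (Proposition \ref{obstruction}). A different condition is therefore needed.

We first enlarge the class of pairs. We call $(\La,Q)$ a weak $(n+1)$-Auslander-Gorenstein pair if $Q$ is self-orthogonal, $\dom{Q}\La\geq n+1$, and
$$\Ext^i_\La({}^\perp Q,\La)=0=\Ext^i_\La(D\La,Q^\perp)\quad\text{for all }i>n+1.$$
These pairs have the following structure.

\begin{theorem}{\rm (Theorem \ref{structure}, Corollaries \ref{bound} and \ref{tilting})}
Let $(\La,Q)$ be a weak $(n+1)$-Auslander-Gorenstein pair. Then $\add\La[n+1]=\add D\La$ in $D^b(\La\text{-}\mathrm{mod})/\thick Q$. If $l$ and $m$ are finite, then $\La$ is Gorenstein of dimension at most $\max\{n+1,\,l+m\}$, and $Q$ is a direct summand of a tilting module.
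\end{theorem}

On the other side, we call an $A$-module $M$ weak $n$-precluster tilting if $\Ext^i_A(M,M)=0$ for $0<i<n$, $A$ has an $M$-coresolution, and there are exact sequences
$$0\to P_{n+1}\to\cdots\to P_1\to G\to M\to0,$$
$$0\to M\to H\to I^1\to\cdots\to I^{n+1}\to0$$
such that $\add(\tau_nG\oplus DA)=\add(H\oplus DA)$. Here the $P_i$ are projective, the $I^i$ are injective, and the two sequences are required to stay exact under $\Hom_A(-,M)$ and $\Hom_A(M,-)$ respectively. The modules of \cite{IS} and \cite{LZ} satisfy this with $G=H=M$. The numbers $l$ and $m$ do not enter the definition.

\begin{theorem}{\rm (Theorem \ref{weakcorr})}
For every $n\geq1$, taking endomorphism algebras gives a bijection between the equivalence classes of weak $n$-precluster tilting modules and those of weak $(n+1)$-Auslander-Gorenstein pairs.
\end{theorem}

From the two sequences we build explicit bounded complexes $N$ and $E$ of $A$-modules which compute $\Ext^*_\La(D\La,\La)$. We call $M$ relative $n$-precluster tilting if, in addition, there are no morphisms $N\to E[i]$ up to homotopy for $i>n+1$ and a finiteness condition holds (Definition \ref{relative}). Our main result is the following.

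\begin{theorem}{\rm (Theorem \ref{main})}
For every $n\geq1$, there is a bijection between the equivalence classes of relative $n$-precluster tilting modules and those of relative $(n+1)$-Auslander-Gorenstein pairs. If $l+m<\infty$, the finiteness condition is automatic and only the degrees $n+2\leq i\leq l+m$ need to be checked. In particular, the pairs with $l+m\leq n+1$ correspond exactly to the weak $n$-precluster tilting modules with $\cdim{M}A+\rdim{M}DA\leq n+1$.
\end{theorem}

The last statement includes every injective $Q$ of finite projective dimension, and in particular the case $n=1$ excluded from \cite[Theorem 4.11]{LZ}. The bounds $n\geq1$ and $l+m\leq n+1$ are both sharp (Example \ref{sharp}). The finiteness condition, which matters only when $l$ or $m$ is infinite, is a direct translation of the Gorenstein property. It cannot be omitted (Remark \ref{infinite}).

Finally, we extend \cite[Theorem 4.13]{LZ} and \cite[Theorem B]{CP2} to all finite $l$ and $m$.

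\begin{theorem}{\rm (Theorem \ref{gproj})}
Let $M$ be a weak $n$-precluster tilting module with $l+m<\infty$, and let $\cE$ consist of the $A$-modules having both an $M$-resolution and an $M$-coresolution. Then $\cE\cap M^{\perp_{n-1}}=\cE\cap{}^{\perp_{n-1}}M$, and $\Hom_A(-,M)$ is a duality between this category and $\GP(\La)$.
\end{theorem}

Section 2 collects the tools, namely M\"uller's theorem and a form of silting reduction. Theorem 1 is proved in Section 3. Section 4 contains the proofs of Theorems 2, 3 and 4 and the examples.

\section{Preliminaries}

We work with finitely generated left modules over Artin algebras, and we fix an integer $n\geq1$. The standard duality is $D$, the Nakayama functor is $\nu$, and $\tau_n=\tau\Omega^{n-1}$. For a module $M$, the category ${}^\perp M$ (respectively, ${}^{\perp_r}M$) consists of the modules $X$ with $\Ext^i(X,M)=0$ for all $i>0$ (respectively, for $1\leq i\leq r$). The categories $M^\perp$ and $M^{\perp_r}$ are defined dually, and $M$ is self-orthogonal if $M\in{}^\perp M$.

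An algebra $\La$ is Gorenstein if $\id{}_\La\La$ and $\id\La_\La$ are finite. In that case both equal the largest $i$ with $\Ext^i_\La(D\La,\La)\neq0$, and the category $\GP(\La)$ of Gorenstein projective modules is ${}^\perp\La$. Two pairs $(A,M)$ and $(A',M')$ are equivalent if some Morita equivalence sends $\add M$ onto $\add M'$.

\subsection{Relative dominant dimension}

Let $M$ and $X$ be $A$-modules. We write $\dom{M}X\geq r$ if there is an exact sequence $0\to X\to M^0\to\cdots\to M^{r-1}$ with $M^i\in\add M$ such that
$$\Hom_A(M^{r-1},M)\to\cdots\to\Hom_A(M^0,M)\to\Hom_A(X,M)\to0$$
is exact. For $r=\infty$ such a sequence is called an $M$-coresolution of $X$. Its terms may vanish from some point on, and $\cdim{M}X$ is the least length of an $M$-coresolution. Dually we define $\codom{M}X$, $M$-resolutions and $\rdim{M}X$.

Put $\La=\End_AM$ and $Q={}_\La M$. For an $A$-module $X$ and a $\La$-module $Y$ we write
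$$X^*=\Hom_A(X,M),\qquad X^\circ=D\Hom_A(M,X),$$
$$Y^*=\Hom_\La(Y,Q),\qquad Y^\circ=D\Hom_\La(Q,Y).$$
Thus $A^*=Q=(DA)^\circ$, $M^*=\La$ and $M^\circ=D\La$. For projective $P$ we have $(\nu P)^\circ\cong P^*$ naturally. There are adjunction isomorphisms
$$\Hom_\La(Y,X^*)\cong\Hom_A(X,Y^*),\qquad\Hom_\La(X^\circ,Y)\cong\Hom_A(Y^\circ,X),$$
and evaluation maps $X\to X^{**}$ and $X^{\circ\circ}\to X$. The latter is the map $\Hom_A(M,X)\otimes_\La M\to X$, whose image is the trace of $M$ in $X$.

We use the following form of M\"uller's theorem \cite{Mu}, see also \cite{BS}.

\begin{lemma}{\rm \cite[Lemmas 2.2 and 2.8]{MS}}\label{muller}
Let $2\leq r\leq\infty$.

$(1)$ $\dom{M}X\geq r$ if and only if $X\to X^{**}$ is bijective and $\Ext^i_\La(X^*,Q)=0$ for $1\leq i\leq r-2$.

$(2)$ $\codom{M}X\geq r$ if and only if $X^{\circ\circ}\to X$ is bijective and $\Ext^i_\La(Q,X^\circ)=0$ for $1\leq i\leq r-2$.

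$(3)$ $\dom{M}A\geq r$ if and only if $\codom{M}DA\geq r$.
\end{lemma}

The next consequence is well known, compare \cite[Section 2]{CP2}.

\begin{prop}\label{base}
The assignments $(A,M)\mapsto(\End_AM,M)$ and $(\La,Q)\mapsto(\End_\La Q,Q)$ are inverse bijections between the equivalence classes of

$(a)$ pairs $(A,M)$ such that $M\in M^{\perp_{n-1}}$ and $A$ has an $M$-coresolution,

$(b)$ pairs $(\La,Q)$ such that $Q$ is self-orthogonal and $\dom{Q}\La\geq n+1$.

\noindent Moreover, $\pd Q=\cdim{M}A$ and $\id Q=\rdim{M}DA$.
\end{prop}

\begin{proof}
Apply Lemma \ref{muller}(1) to $X=A$ with $r=\infty$. Then exchange the roles of the two algebras and apply it to $\La$ with $r=n+1$. This gives the bijection. The functors $(-)^*$ exchange $M$-coresolutions of $A$ and projective resolutions of $Q$, which gives the first equality. The second is dual.
\end{proof}

The case $G=X$ of the following lemma is \cite[Lemma 4.5]{LZ}, where the idea is credited to \cite{CK}.

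\begin{lemma}\label{tau}
Let $F_\bullet\to G$ be a minimal projective resolution. For $X\in G^{\perp_{n-1}}$ there is an exact sequence, natural in $X$,
\begin{multline*}
0\to\Hom_A(G,X)\to\Hom_A(F_0,X)\to\cdots\\
\to\Hom_A(F_n,X)\to D\Hom_A(X,\tau_nG)\to0.
\end{multline*}
\end{lemma}

\begin{proof}
Exactness before the term $\Hom_A(F_n,X)$ is the hypothesis on $X$. For the rest, apply $D\Hom_A(X,-)$ to $0\to\tau_nG\to\nu F_n\to\nu F_{n-1}$ and use $D\Hom_A(X,\nu F_i)\cong\Hom_A(F_i,X)$.
\end{proof}

If $F_\bullet$ is not minimal, the kernel of $\nu F_n\to\nu F_{n-1}$ is the direct sum of $\tau_nG$ and an injective module.

\subsection{The quotient by a self-orthogonal module}

Let $Q$ be a self-orthogonal $\La$-module and $\cD=D^b(\La\text{-}\mathrm{mod})$. The functor $K^b(\add Q)\to\cD$ is fully faithful \cite[III.2.1]{H}, and its image is $\thick Q$. Put $\cS=\cD/\thick Q$ and
$$\cL=\{X\in\cD\mid\Hom_\cD(X,Q[i])=0\text{ for all }i>0\},$$
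$$\cR=\{Y\in\cD\mid\Hom_\cD(Q,Y[i])=0\text{ for all }i>0\}.$$
The next lemma goes back to Chen and Zhang \cite{CZ}, and it underlies the silting reduction of Iyama and Yang \cite{IY}. We include the proof, as we need it for complexes.

\begin{lemma}\label{quotient}
Let $X\in\cL$ and $Y\in\cR$.

$(1)$ The map $\Hom_\cD(X,Y)\to\Hom_\cS(X,Y)$ is surjective, and its kernel consists of the morphisms factoring through $\add Q$.

$(2)$ $\Hom_\cD(X,Y[i])\cong\Hom_\cS(X,Y[i])$ for all $i>0$.

$(3)$ If $X,Y\in\cL\cap\cR$ and $X\in\add Y$ in $\cS$, then $X\in\add(Y\oplus Q)$ in $\cD$.
\end{lemma}

\begin{proof}
For $W\in K^b(\add Q)$ consider the triangle $W^{\geq0}\to W\to W^{<0}$ of brutal truncations. Since $\Hom_\cD(X,W^{<0})=0$, every morphism $X\to W$ factors through $W^{\geq0}$. Hence every morphism $X\to Y$ in $\cS$ is a fraction $fs^{-1}$, where $W[-1]\to X'\xrightarrow{s}X\to W$ is a triangle and $W=W^{\geq0}$. As $\Hom_\cD(W[-1],Y)=0$, the morphism $f$ factors through $s$. This proves surjectivity.

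A morphism which vanishes in $\cS$ factors through some $W$, and again we may take $W=W^{\geq0}$. Since $\Hom_\cD(W^{\geq1},Y)=0$, it factors through $W^0$. This proves (1).

For (2), apply (1) to $Y[i]$ and use $\Hom_\cD(Q,Y[i])=0$. For (3), by (1) there are $f:X\to Y^r$ and $g:Y^r\to X$ in $\cD$ such that $1-gf$ factors through $\add Q$.
\end{proof}

\section{Weak Auslander-Gorenstein pairs}

In this section we put $d=n+1$.

\begin{definition}
Let $Q$ be a self-orthogonal $\La$-module with $\dom{Q}\La\geq d$. We call $(\La,Q)$ a weak $d$-Auslander-Gorenstein pair if
$$\Ext^i_\La(X,\La)=0=\Ext^i_\La(D\La,Y)$$
for all $i>d$, $X\in{}^\perp Q$ and $Y\in Q^\perp$.
\end{definition}

Every relative $d$-Auslander-Gorenstein pair satisfies this definition. By Lemma \ref{muller}(3), the definition is invariant under $(\La,Q)\mapsto(\La^{\op},DQ)$, so we may argue by duality.

\begin{thm}\label{structure}
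Let $Q$ be a self-orthogonal $\La$-module with $\dom{Q}\La\geq d$. Then $(\La,Q)$ is a weak $d$-Auslander-Gorenstein pair if and only if there are exact sequences of modules
\begin{gather}
0\to\La\to U\to Q^1\to\cdots\to Q^d\to0,\label{s1}\\
0\to U\to R^0\to\cdots\to R^{d-1}\to V'\to0,\label{s2}\\
0\to Q_d\to\cdots\to Q_1\to V\to D\La\to0\label{s3}
\end{gather}
with $Q^i,R^i,Q_i\in\add Q$ and $\add(V'\oplus Q)=\add(V\oplus Q)$.

In this case $\add\La[d]=\add D\La$ in $\cS$. The sequences can be chosen so that $V$ and the images of all maps in \eqref{s2} lie in ${}^\perp Q\cap Q^\perp$, that $Q^i=0$ for $i>\pd Q$, and that $Q_i=0$ for $i>\id Q$.
\end{thm}

\begin{proof}
Suppose the sequences exist, and let $X\in{}^\perp Q$. The kernel of $V\to D\La$ has a finite resolution by modules in $\add Q$, so it lies in $X^\perp$. Hence $V$ and $V'$ lie in $X^\perp$. Then \eqref{s2} gives $\Ext^i_\La(X,U)=0$ for $i>d$. By \eqref{s1}, $\Ext^i_\La(X,U/\La)=0$ for $i\geq d$. Thus $\Ext^i_\La(X,\La)=0$ for $i>d$. The other vanishing is dual.

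Conversely, let $(\La,Q)$ be a weak $d$-Auslander-Gorenstein pair.

\emph{Step 1. $\Hom_\cS(\La,\La[i])=0$ for $i>0$.} Since $\dom{Q}\La\geq d$, taking $d$ successive cokernels of injective left $\add Q$-approximations, starting from $\La$, gives a module $B\in{}^\perp Q$. We have $B\cong\La[d]$ in $\cS$. For $X\in{}^\perp Q$ and $i>0$, dimension shifting gives
\begin{equation}\label{Binj}
\Ext^i_\La(X,B)\cong\Ext^{i+d}_\La(X,\La)=0.
\end{equation}
In particular $B\in Q^\perp$ and $B$ is self-orthogonal. The claim follows from Lemma \ref{quotient}(2).

\emph{Step 2. Construction of $U$ and $V$.} We iterate Bongartz's universal extension in $\cD$. Put $s=\min\{d,\pd Q\}$ and $W_s=\La$. Since $Q\in{}^\perp Q$, we have $\Hom_\cD(Q,W_s[i])=0$ for $i>s$. Suppose that $j\geq1$ and $\Hom_\cD(Q,W_j[i])=0$ for $i>j$. Choose a right $\add Q$-approximation $Q^j\to W_j[j]$ and a triangle
$$Q^j[-j]\to W_j\to W_{j-1}\to Q^j[1-j].$$
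Then $\Hom_\cD(Q,W_{j-1}[i])=0$ for $i>j-1$. Thus $U=W_0$ lies in $\cR$. By the octahedral axiom there is a triangle $\La\to U\to C\to\La[1]$, where $C$ is a complex $Q^1\to\cdots\to Q^s$ in degrees $0,\dots,s-1$. Hence $U\in\cL$, and $U\cong\La$ in $\cS$.

The triangle shows that $H^i(U)=0$ for $i<0$. For $i>0$, Lemma \ref{quotient}(2) and Step 1 give
$$H^i(U)=\Hom_\cD(\La,U[i])\cong\Hom_\cS(\La,\La[i])=0.$$
So $U$ is a module in ${}^\perp Q\cap Q^\perp$, and the cohomology sequence of the triangle yields \eqref{s1}. Dually we obtain \eqref{s3} with $V\in{}^\perp Q\cap Q^\perp$ and $Q_i=0$ for $i>\id Q$. Note that $V\cong D\La$ in $\cS$.

\emph{Step 3. $\add\La[d]=\add D\La$ in $\cS$.} The kernel of $V\to D\La$ lies in $B^\perp$, so an embedding $B\to(D\La)^r$ lifts to an embedding $B\to V^r$. Together with a left $\add Q$-approximation $B\to Q'$, it gives an exact sequence
$$0\to B\to V^r\oplus Q'\to X\to0$$
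which stays exact under $\Hom_\La(-,Q)$. As $B,V\in{}^\perp Q$, we get $X\in{}^\perp Q$. The sequence splits by \eqref{Binj}, so $\La[d]\in\add D\La$ in $\cS$. Dually, $D\La[-d]\in\add\La$ in $\cS$.

\emph{Step 4. Construction of \eqref{s2}.} Put $U_0=U$. For $0\leq j<d$ choose a left $\add Q$-approximation $U_j\to R^j$ in $\cD$ and a triangle
$$U_j\to R^j\to U_{j+1}\to U_j[1].$$
By induction, $U_j\in\cL\cap\cR$ and $U_j\cong\La[j]$ in $\cS$. Step 3 and Lemma \ref{quotient}(3) give $\add(U_d\oplus Q)=\add(V\oplus Q)$ in $\cD$. In particular $V'=U_d$ is a module.

Induction upwards from $U_0$ shows that no $U_j$ has cohomology in positive degrees. Induction downwards from $U_d$ shows that none has cohomology in negative degrees. So all $U_j$ are modules and the triangles are short exact sequences. Splicing them gives \eqref{s2}.
\end{proof}

\begin{corollary}\label{bound}
Let $(\La,Q)$ be a weak $d$-Auslander-Gorenstein pair such that $l=\pd Q$ and $m=\id Q$ are finite. Then $l,m\leq d$, and $\La$ is Gorenstein with $\id\La\leq\max\{d,\,l+m\}$.
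\end{corollary}

\begin{proof}
A module $X\in{}^\perp Q$ of finite projective dimension has $\pd X\leq d$, because $\Ext^i_\La(X,\La)=0$ for $i>d$. This applies to $Q$. Choose the sequences as in the last part of Theorem \ref{structure}. By \eqref{s1} and \eqref{s2}, it also applies to $V$. Since $Q_i=0$ for $i>m$, \eqref{s3} gives $\pd D\La\leq\max\{d,\,l+m\}$. The remaining assertions are dual.
\end{proof}

Tilting modules as in the next corollary were constructed in \cite{CP1} under the hypothesis $l\leq j\leq d-m$.

\begin{corollary}\label{tilting}
In the situation of Corollary \ref{bound}, for every $0\leq j\leq d$ there is a tilting and cotilting module $T_j$ with $Q\in\add T_j$, $\codom{Q}T_j\geq j$ and $\dom{Q}T_j\geq d-j$.
\end{corollary}

\begin{proof}
Take $T_j=U_j\oplus Q$ with $U_j$ as in Step 4. It is self-orthogonal by Step 1 and Lemma \ref{quotient}(2). The three sequences show that $T_j$ has finite projective and injective dimension, and that $\La,D\La\in\thick T_j$. So $T_j$ is tilting and cotilting. The inequalities are read off from \eqref{s2}.
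\end{proof}

\section{Relative Auslander-Gorenstein pairs}

From now on $M$ is an $A$-module, $\La=\End_AM$ and $Q={}_\La M$. We put $l=\cdim{M}A$ and $m=\rdim{M}DA$. In the situation of Proposition \ref{base}, these are $\pd Q$ and $\id Q$.

\subsection{Weak $n$-precluster tilting modules}

\begin{definition}\label{weak}
We call $M$ a weak $n$-precluster tilting module if the following hold.

$(1)$ $\Ext^i_A(M,M)=0$ for $1\leq i\leq n-1$.

$(2)$ $A$ has an $M$-coresolution, possibly infinite.

$(3)$ There are exact sequences
\begin{align*}
\alpha:&\quad 0\to P_{n+1}\to\cdots\to P_1\to G\to M\to0,\\
\beta:&\quad 0\to M\to H\to I^1\to\cdots\to I^{n+1}\to0
\end{align*}
with $P_i$ projective and $I^i$ injective, such that $\Hom_A(\alpha,M)$ and $\Hom_A(M,\beta)$ are exact and
$$\add(\tau_nG\oplus DA)=\add(H\oplus DA).$$
\end{definition}

By \cite[Proposition 4.6]{LZ}, every almost $n$-precluster tilting module satisfies this definition with $G=H=M$. In the following example $\tau_nM\notin\add M$.

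\begin{example}
Let $A$ be the path algebra of $1\to2\to3$, with $S_3$ simple projective. Let $M=S_2\oplus M'$ be the sum of the five indecomposable modules other than $S_3$. Then $\tau S_2=S_3\notin\add M$. The almost split sequence $0\to S_3\to P(2)\to S_2\to0$ is an $M$-coresolution of $S_3$, so $l=1$ and $m=0$. It also gives a sequence $\alpha$ with $G=P(2)\oplus M'$. We have $\tau G=P(2)\oplus S_2$, so $\add(\tau G\oplus DA)=\add M$. Thus $M$ is weak $1$-precluster tilting, with $H=M$.
\end{example}

\begin{lemma}\label{test}
Let $M$, $\alpha$ and $\beta$ be as in Definition \ref{weak}.

$(1)$ If $X$ has an $M$-resolution, then $\Hom_A(\alpha,X)$ is exact and $\Ext^i_A(M,X)\cong\Ext^i_A(G,X)$ for all $i>0$.

$(2)$ Every $M$-coresolution stays exact under $\Hom_A(-,H)$.
\end{lemma}

\begin{proof}
(1) Let $K$ be the kernel of $G\to M$, so that $\pd K\leq n$. The complex $\Hom_A(\alpha,X)$ is exact if and only if $X\in K^\perp$ and every map $K\to X$ extends to $G$. These two properties imply the stated isomorphisms, and they hold for $X\in\add M$.

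Now let $0\to X_{j+1}\to M_j\to X_j\to0$, with $X_0=X$, be the short exact sequences of an $M$-resolution. For $i>0$ we get $\Ext^i_A(K,X_j)\cong\Ext^{i+n}_A(K,X_{j+n})=0$. So $X\in K^\perp$, and every map $K\to X$ lifts to $M_0$ and therefore extends to $G$.

(2) Put $L=H/M$, and let $0\to X^j\to M^j\to X^{j+1}\to0$ be the short exact sequences of an $M$-coresolution. Dually to (1), all $X^j$ lie in ${}^\perp L$. Given $f:X^j\to H$, the composite $X^j\to L$ extends to $M^j$. This extension lifts to a map $g:M^j\to H$, because $\Hom_A(M,\beta)$ is exact. Then $f-g|_{X^j}$ takes values in $M$, so it extends to $M^j$. Hence $f$ extends to $M^j$.
\end{proof}

\begin{thm}\label{weakcorr}
The bijection of Proposition \ref{base} restricts to a bijection between the equivalence classes of weak $n$-precluster tilting modules and those of weak $(n+1)$-Auslander-Gorenstein pairs.
\end{thm}

\begin{proof}
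Let $M$ be weak $n$-precluster tilting. Put $U=G^*$, $V=H^\circ$ and $V'=(\tau_nG)^\circ$. Then $\alpha^*$ has the form \eqref{s1} and $\beta^\circ$ has the form \eqref{s3}. By Lemma \ref{test}(1) we have $M\in G^{\perp_{n-1}}$. So Lemma \ref{tau} gives an exact sequence
\begin{equation}\label{middle}
0\to G^*\to F_0^*\to\cdots\to F_n^*\to(\tau_nG)^\circ\to0
\end{equation}
of the form \eqref{s2}. Since $(DA)^\circ=Q$, we have $\add(V'\oplus Q)=\add(V\oplus Q)$. By Theorem \ref{structure}, $(\La,Q)$ is a weak $(n+1)$-Auslander-Gorenstein pair.

Conversely, let $(\La,Q)$ be such a pair, and choose the sequences as in the last part of Theorem \ref{structure}. Put $G=U^*$ and $H=V^\circ$. The sequence \eqref{s2} stays exact under both $\Hom_\La(-,Q)$ and $\Hom_\La(Q,-)$. Since $n+1\geq2$, Lemma \ref{muller} gives $U\cong U^{**}$ and $(V')^{\circ\circ}\cong V'$ through the evaluation maps. Hence also $V^{\circ\circ}\cong V$.

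All terms of \eqref{s1} lie in ${}^\perp Q$, which is closed under kernels of epimorphisms. So applying $(-)^*$ to \eqref{s1} gives an exact sequence $\alpha$, with $P_i=(Q^i)^*$. The complex $\alpha^*$ is isomorphic to \eqref{s1} by evaluation, so it is exact. Dually, applying $(-)^\circ$ to \eqref{s3} gives an exact sequence $\beta$ such that $\Hom_A(M,\beta)$ is exact.

Applying $(-)^*$ to \eqref{s2} gives the beginning
$$(R^n)^*\to\cdots\to(R^0)^*\to G\to0$$
of a projective resolution. For $R\in\add Q$ we have, naturally,
$$\nu(R^*)=D\Hom_A(R^*,Q^*)\cong D\Hom_\La(Q,R)=R^\circ.$$
Applying $(-)^\circ$ to \eqref{s2} therefore gives an exact sequence
$$0\to(V')^\circ\to\nu\big((R^n)^*\big)\to\nu\big((R^{n-1})^*\big).$$
Thus $(V')^\circ$ is the sum of $\tau_nG$ and an injective module. As $Q^\circ=DA$, we conclude that $\add(\tau_nG\oplus DA)=\add(H\oplus DA)$.
\end{proof}

In particular, $M$ is weak $n$-precluster tilting if and only if the $A^{\op}$-module $DM$ is, because $DM$ corresponds to $(\La^{\op},DQ)$.

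\subsection{The correspondence for relative Auslander-Gorenstein pairs}

Let $M$ be weak $n$-precluster tilting, with any choice of $\alpha$ and $\beta$. Let $F_\bullet\to G$ be a minimal projective resolution. Lift $P_1\to G$ to a chain map with components $P_{j+1}\to F_j$. Applying $\nu$ gives a chain map
$$(\nu P_{n+1}\to\cdots\to\nu P_1)\longrightarrow(\tau_nG\to\nu F_n\to\cdots\to\nu F_0),$$
where both complexes end in degree $0$. Let $N$ be its mapping cone. Let
$$E=(H\to I^1\to\cdots\to I^{n+1}),$$
with $H$ in degree $0$. We write $K(A)$ for the homotopy category of complexes of $A$-modules.

\begin{prop}\label{formula}
We have $N^\circ\cong\La$ in $\cD$, and for all $i$
$$\Ext^i_\La(D\La,\La)\cong\Hom_{K(A)}(N,E[i]).$$
\end{prop}

\begin{proof}
The functor $(-)^\circ$ turns the chain map above into
$$(F_0^*\to\cdots\to F_n^*\to(\tau_nG)^\circ)\longrightarrow(P_1^*\to\cdots\to P_{n+1}^*).$$
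By \eqref{middle} and the exactness of $\alpha^*$, both complexes have cohomology only in degree $0$. There the induced map is the surjection $G^*\to K^*$, where $K=\ker(G\to M)$. Its kernel is $\La$, so $N^\circ\cong\La$. The exactness of $\beta^\circ$ gives $E^\circ\cong D\La$.

All terms and images of $\alpha^*$ lie in ${}^\perp Q$, since this category is closed under extensions and kernels of epimorphisms. Hence $\alpha^{**}$ is exact. The evaluation $\alpha\to\alpha^{**}$ is bijective on $M$ and on the $P_i$, so $G\cong G^{**}$ by the five lemma. Dually $H^{\circ\circ}\cong H$. By adjunction, $(-)^\circ$ is fully faithful on $\add(H\oplus DA)$. This category contains all terms of $N$ and $E$.

Since $G\cong G^{**}$, the sequence \eqref{middle} stays exact under $(-)^*$. As $G^*\in{}^\perp Q$, it follows that $(\tau_nG)^\circ\in{}^\perp Q$. So $T=(H\oplus DA)^\circ$ lies in ${}^\perp Q$. The sequence $\beta^\circ$ shows that $\Ext^i_\La({}^\perp Q,T)=0$ for $i>0$. Thus $T$ is self-orthogonal, and $K^b(\add T)\to\cD$ is fully faithful. We obtain
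$$\Ext^i_\La(D\La,\La)\cong\Hom_{K^b(\add T)}(E^\circ,N^\circ[i])\cong\Hom_{K(A)}(N,E[i]).\qedhere$$
\end{proof}

We say that a complex $C$ of $A$-modules is $M$-perfect if there is a chain map from a bounded complex over $\add M$ to $C$ which becomes a quasi-isomorphism under $\Hom_A(M,-)$.

\begin{definition}\label{relative}
A weak $n$-precluster tilting module $M$ is called relative $n$-precluster tilting if the following also hold.

$(4)$ $\Hom_{K(A)}(N,E[i])=0$ for $i>n+1$.

$(5)$ $N$ is $M$-perfect, and the complex attached in the same way to $DM$ is $DM$-perfect.
\end{definition}

The next proof shows that these conditions do not depend on the choices made.

\begin{thm}\label{main}
For every $n\geq1$, the assignment $(A,M)\mapsto(\End_AM,M)$ is a bijection from the equivalence classes of relative $n$-precluster tilting modules to those of relative $(n+1)$-Auslander-Gorenstein pairs.

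For a weak $n$-precluster tilting module with $l+m<\infty$, condition $(5)$ holds, and so does the vanishing in $(4)$ for $i>l+m$. In particular, every weak $n$-precluster tilting module with $l+m\leq n+1$ is relative $n$-precluster tilting.
\end{thm}

\begin{proof}
By Theorem \ref{weakcorr}, it suffices to consider a weak $n$-precluster tilting module $M$ and to show that $(4)$ and $(5)$ hold if and only if $\La$ is Gorenstein with $\id\La\leq n+1$.

By Proposition \ref{formula}, the complex $\Hom_A(M,N)=D(N^\circ)$ is quasi-isomorphic to the right $\La$-module $D\La$. The functor $\Hom_A(M,-)$ identifies $\add M$ with the projective right $\La$-modules, and it is bijective on morphisms starting in $\add M$. Hence $N$ is $M$-perfect if and only if $\id{}_\La\La<\infty$. Applying this also to $DM$, we see that $(5)$ holds if and only if $\La$ is Gorenstein. In that case, Proposition \ref{formula} shows that $(4)$ is equivalent to $\id\La\leq n+1$.

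The second paragraph of the statement follows from Corollary \ref{bound} and Proposition \ref{formula}.
\end{proof}

\subsection{The earlier conditions and sharpness}

We now determine when the conditions of \cite{LZ} and \cite{CP2} can hold.

\begin{prop}\label{obstruction}
Suppose that $M$ satisfies $(1)$ and $(2)$ of Definition \ref{weak}, and let $1\leq j\leq n$. The evaluation map $(\tau_jM)^{\circ\circ}\to\tau_jM$ has kernel $D\Ext^{j+1}_\La(Q,\La)$ and cokernel $D\Ext^j_\La(Q,\La)$. If $l<\infty$, then $\tau_jM$ has an $M$-resolution if and only if $l<j$.

In particular, if $l<\infty$ and $m<n$, then $\tau_{n-m}M$ has an $M$-resolution if and only if $l+m\leq n-1$.
\end{prop}

\begin{proof}
Let $F_\bullet\to M$ be a minimal projective resolution and $B=(\tau_jM)^\circ$. Lemma \ref{tau} gives an exact sequence
\begin{equation}\label{cosyz}
0\to\La\to F_0^*\to\cdots\to F_j^*\to B\to0.
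\end{equation}
By dimension shifting, the complex
$$\Hom_\La(Q,F_{j-1}^*)\to\Hom_\La(Q,F_j^*)\to\Hom_\La(Q,B)\to0$$
has homology $\Ext^j_\La(Q,\La)$ at its second term and $\Ext^{j+1}_\La(Q,\La)$ at its third. Its dual is $0\to B^\circ\to\nu F_j\to\nu F_{j-1}$. By naturality, the map $B^\circ\to\nu F_j$ is the evaluation followed by the inclusion of $\tau_jM$. This gives the kernel and the cokernel.

We also have $\Ext^i_\La(Q,B)\cong\Ext^{i+j+1}_\La(Q,\La)$ for $i>0$. By Lemma \ref{muller}(2), $\tau_jM$ has an $M$-resolution if and only if $\Ext^i_\La(Q,\La)=0$ for all $i\geq j$. For finite $l=\pd Q$ this means $l<j$.
\end{proof}

For injective $Q$ we obtain the following. Part (2) refines the observation in \cite[Remark 4.10]{LZ} that $\Hom_A(M,\tau M)$ is projective when $n=1$.

\begin{corollary}
Let $n\geq1$.

$(1)$ The pairs $(\La,I)$ with $I$ injective, $\pd I<\infty$ and $\id\La\leq n+1\leq\dom{I}\La$ correspond bijectively to the weak $n$-precluster tilting cogenerators with $l<\infty$. The almost $n$-minimal Auslander-Gorenstein algebras correspond to those with $l\leq1$.

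$(2)$ A cogenerator $M\in M^{\perp_{n-1}}$ with $l\leq n$ is weak $n$-precluster tilting if and only if the trace of $M$ in $\tau_nM$ lies in $\add M$. For $l<n$ this trace is $\tau_nM$.
\end{corollary}

\begin{proof}
(1) Let $(\La,I)$ be as stated. All terms of the minimal injective resolution of $\La$ have finite projective dimension, so their sum is a tilting module. It therefore has as many non-isomorphic indecomposable summands as $\La$ \cite[Theorem 1.19]{Mi}. Hence $\pd D\La<\infty$, and $(\La,I)$ is a relative $(n+1)$-Auslander-Gorenstein pair.

Now $M$ is a cogenerator if and only if $m=0$, and a finite $l$ is at most $n+1$ by Corollary \ref{bound}. So the first assertion follows from Theorem \ref{main}. If $l\leq1$, then $\add I$ consists of all injective modules of projective dimension at most $1$ by \cite[Proposition 3.1]{LZ}. This gives the second assertion.

(2) Let $t$ be the trace. Then $B=(\tau_nM)^\circ\cong t^\circ$, and $t\cong B^\circ$ by Proposition \ref{obstruction}. So $t\in\add M$ if and only if $B$ is injective. By \eqref{cosyz} with $j=n$, this means $\id\La\leq n+1$, and (1) applies. The last assertion follows from Proposition \ref{obstruction}.
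\end{proof}

\begin{example}\label{sharp}
Let $\La_s$ be the radical square zero algebra of the linearly oriented quiver with $s+1$ vertices over a field $k$. Number its simple modules $S_0,\dots,S_s$ so that $\pd S_i=i$, and hence $\id S_i=s-i$. For $s\geq1$ the module $\Pi=P(1)\oplus\cdots\oplus P(s)$ is projective-injective, and $\La_s$ has global and dominant dimension $s$.

(1) All values $0\leq l,m\leq n+1$ occur for relative $(n+1)$-Auslander-Gorenstein pairs. Take the product of the pairs $(\La_l,D\La_l)$, $(\La_m,\La_m)$ and $(\La_{n+1},\Pi)$.

(2) Condition $(4)$ cannot be omitted for any $l,m\leq n+1$ with $l+m>n+1$. Take $s=l+m$, $\La=\La_s$ and the self-orthogonal module $Q=\Pi\oplus S_l$, so that $\pd Q=l$ and $\id Q=m$. There are exact sequences
$$0\to S_0\to P(1)\to\cdots\to P(l)\to S_l\to0,$$
$$0\to S_l\to P(l+1)\to\cdots\to P(s)\to S_s\to0.$$
They show that $\dom{Q}\La=\infty$, and they give \eqref{s1} and \eqref{s3} with $U,V\in\add Q$. We may then take $V'=0$ in \eqref{s2}. So $(\La,Q)$ is a weak $(n+1)$-Auslander-Gorenstein pair, but $\id\La=l+m>n+1$.

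(3) There is no such correspondence for $n=0$. The algebra of upper triangular $r\times r$ matrices with its natural module is a relative $1$-Auslander-Gorenstein pair. For every $r$ it gives a pair equivalent to $(k,k)$.
\end{example}

\begin{remark}\label{infinite}
This remark relies on two recent preprints, which are not used in any proof above or below. By \cite{O}, there is a symmetric algebra $S$ with a non-projective self-orthogonal module $Z$. Then $(S,S\oplus Z)$ is a relative $(n+1)$-Auslander-Gorenstein pair with $l=m=\infty$.

By \cite[Theorem 1.1]{EM}, there is then also a non-self-injective algebra $\La$ with $\Ext^i_\La(D\La,\La)=0$ for all $i>0$. Such an algebra is not Gorenstein. The pair $(\La,\La\oplus D\La)$ is a weak $(n+1)$-Auslander-Gorenstein pair, and the corresponding module satisfies $(4)$ but not $(5)$.
\end{remark}

\subsection{Gorenstein projective modules}

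Let $\cE$ be the category of $A$-modules having both an $M$-resolution and an $M$-coresolution. For a generator-cogenerator $M$ it is the whole module category.

\begin{thm}\label{gproj}
Let $M$ be a weak $n$-precluster tilting module with $l+m<\infty$. Then
$$\cE\cap M^{\perp_{n-1}}=\cE\cap{}^{\perp_{n-1}}M,$$
and $\Hom_A(-,M)$ is a duality between this category and $\GP(\La)$.
\end{thm}

\begin{proof}
The algebra $\La$ is Gorenstein by Corollary \ref{bound}. Call an acyclic complex over $\add M$ complete if it stays acyclic under $\Hom_A(M,-)$ and $\Hom_A(-,M)$. Let $\cG$ be the category of cycle modules of complete complexes, as in \cite{SSW}.

If $C$ is complete, then $C^*$ is an acyclic complex of projective $\La$-modules, and $\Hom_\La(C^*,\La)\cong\Hom_A(M,C)$ is acyclic. So $C^*$ is totally acyclic. Conversely, let $T$ be a totally acyclic complex of projective $\La$-modules. Then $T^*$ is acyclic because $\id Q<\infty$. It is complete because $T^{**}\cong T$ and $\Hom_A(M,T^*)\cong\Hom_\La(T,\La)$. Passing to cycles, the functors $(-)^*$ are inverse dualities between $\cG$ and $\GP(\La)$.

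We show that $\cG=\cE\cap M^{\perp_{n-1}}$. Clearly $\cG\subseteq\cE$. Let $0\to Z^j\to C^j\to Z^{j+1}\to0$ be the short exact sequences of a complete complex. For $n\geq2$, the group $\Ext^1_A(M,Z^j)$ embeds in $\Ext^1_A(M,C^j)=0$. For $2\leq i\leq n-1$, the group $\Ext^i_A(M,Z^j)$ is a quotient of $\Ext^{i-1}_A(M,Z^{j+1})$. By induction, $\cG\subseteq M^{\perp_{n-1}}$.

Conversely, let $X\in\cE\cap M^{\perp_{n-1}}$, and let $C$ be an $M$-coresolution $0\to X\to M^0\to M^1\to\cdots$, viewed as an acyclic complex. By Lemma \ref{test}(1), every term of $C$ lies in $G^{\perp_{n-1}}$. So Lemma \ref{tau} gives an exact sequence of complexes
\begin{multline*}
0\to\Hom_A(G,C)\to\Hom_A(F_0,C)\to\cdots\\
\to\Hom_A(F_n,C)\to D\Hom_A(C,\tau_nG)\to0.
\end{multline*}
The last complex is acyclic by Lemma \ref{test}(2), since $\tau_nG\in\add(H\oplus DA)$. The complexes $\Hom_A(F_i,C)$ are acyclic too, and hence so is $\Hom_A(G,C)$. By Lemma \ref{test}(1) again,
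\begin{multline*}
0\to\Hom_A(M,C)\to\Hom_A(G,C)\to\Hom_A(P_1,C)\to\cdots\\
\to\Hom_A(P_{n+1},C)\to0
\end{multline*}
is an exact sequence of complexes. Thus $\Hom_A(M,C)$ is acyclic. As $(M^\bullet)^*$ is a projective resolution of $X^*$, we get
$$\Ext^i_\La(X^*,\La)\cong H^i\Hom_A(M,M^\bullet)=0\quad\text{for }i>0.$$
So $X^*\in\GP(\La)$, and $X\cong X^{**}$ lies in $\cG$.

Applying the equality just proved to $DM$ gives $\cG=\cE\cap{}^{\perp_{n-1}}M$.
\end{proof}

A Gorenstein algebra has finite global dimension exactly when all its Gorenstein projective modules are projective. Theorems \ref{main} and \ref{gproj} therefore give the following version of the higher Auslander correspondence.

\begin{corollary}
For every $n\geq1$, the relative $(n+1)$-Auslander-Gorenstein pairs $(\La,Q)$ with $\La$ of finite global dimension correspond bijectively to the weak $n$-precluster tilting modules $M$ which satisfy $l+m<\infty$, condition $(4)$, and $\add M=\cE\cap M^{\perp_{n-1}}$.
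\end{corollary}

\begin{thebibliography}{99}

\bibitem{AT} T. Adachi, M. Tsukamoto, Tilting modules and dominant dimension with respect to injective modules, arXiv:1902.09185.

\bibitem{AS} M. Auslander, \O. Solberg, Gorenstein algebras and algebras with dominant dimension at least 2, Comm. Algebra 21 (1993), 3897--3934.

\bibitem{BS} A.B. Buan, \O. Solberg, Relative cotilting theory and almost complete cotilting modules, in: Algebras and Modules II, CMS Conf. Proc. 24 (1998), 77--92.

\bibitem{CK} H. Chen, S. Koenig, Ortho-symmetric modules, Gorenstein algebras and derived equivalences, Int. Math. Res. Not. (2016), no. 22, 6979--7037.

\bibitem{CZ} X.-W. Chen, P. Zhang, Quotient triangulated categories, Manuscripta Math. 123 (2007), 167--183.

\bibitem{CP1} T. Cruz, C. Psaroudakis, Relative Auslander-Gorenstein pairs, arXiv:2302.10704.

\bibitem{CP2} T. Cruz, C. Psaroudakis, A higher dimensional Auslander-Iyama-Solberg correspondence, arXiv:2405.02736.

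\bibitem{EM} H. Enomoto, R. Marczinzik, On the homological conjectures for Artin algebras, arXiv:2609.19172.

\bibitem{H} D. Happel, Triangulated Categories in the Representation Theory of Finite Dimensional Algebras, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{I} O. Iyama, Auslander correspondence, Adv. Math. 210 (2007), 51--82.

\bibitem{IS} O. Iyama, \O. Solberg, Auslander-Gorenstein algebras and precluster tilting, Adv. Math. 326 (2018), 200--240.

\bibitem{IY} O. Iyama, D. Yang, Silting reduction and Calabi-Yau reduction of triangulated categories, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.

\bibitem{LZ} S. Li, S. Zhang, Algebras with finite relative dominant dimension and almost $n$-precluster tilting modules, arXiv:1907.06448.

\bibitem{MS} B. Ma, J. Sauter, On faithfully balanced modules, F-cotilting and F-Auslander algebras, arXiv:1901.07855.

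\bibitem{Mi} Y. Miyashita, Tilting modules of finite projective dimension, Math. Z. 193 (1986), 113--146.

\bibitem{Mu} B.J. M\"uller, The classification of algebras by dominant dimension, Canad. J. Math. 20 (1968), 398--409.

\bibitem{O} OpenAI, A counterexample to Tachikawa's second conjecture, preprint, September 2026, github.com/openai/math.

\bibitem{SSW} S. Sather-Wagstaff, T. Sharif, D. White, Stability of Gorenstein categories, J. Lond. Math. Soc. (2) 77 (2008), 481--502.

\end{thebibliography}
\end{document}
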